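# A short proof of the nodal dichotomy for monochromatic random waves with decaying variances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enciso, Peralta-Salas and Romaniega proved that, for a Gaussian solution of $\Delta u+u=0$ with rapidly decaying variances, the number of nodal components in a ball of radius $R$ either is asymptotic to $R/\pi$ or stays bounded. We give a short proof of their full theorem under a weaker hypothesis. The topological step rests on the intermediate value theorem and the connectedness of the sphere. The probabilistic step is a dimension count in a space of quadratic polynomials.

## 1. Introduction

Let $n\ge2$ and let $S$ be the unit sphere of $\mathbb R^n$. Let $Y_{lm}$, with $l\ge0$ and $1\le m\le d_l$, be a real orthonormal basis of spherical harmonics. Here $l$ is the degree and $d_l\le C(1+l)^{n-2}$. Given independent Gaussians $a_{lm}\sim\mathcal N(0,\sigma_l^2)$, put

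$$h_l=\sum_m a_{lm}Y_{lm},\qquad f=\sum_{l\ge0} i^l h_l .$$

The random wave of [EPR] is the Fourier transform of $f\,dS$. In polar coordinates $x=r\theta$ it is

$$u(x)=\int_S e^{-ix\cdot\xi}f(\xi)\,dS(\xi)=(2\pi)^{n/2}\,r^{1-n/2}\sum_{l\ge0}J_{l+n/2-1}(r)\,h_l(\theta).\tag{1}$$

It is a real-valued analytic solution of $\Delta u+u=0$. As in [EPR], the Gaussians are understood to be nondegenerate. We use only that $\sigma_0,\sigma_1,\sigma_2>0$.

Let $Z=u^{-1}(0)$. Let $N_u(R)$ be the number of components of $Z$ contained in the ball $B_R$, and let $N_u(R;[\Sigma])$ be the number of these that are diffeomorphic to a given compact hypersurface $\Sigma$.

**Theorem.** *Suppose that*

$$\sum_{l\ge0}(1+l)^{2s+n-2}\sigma_l^2<\infty\tag{2}$$

*for some $s>(n+3)/2$. Let $p_n$ be the probability that $f$ has no zero. Then $p_2=1$, and $0<p_n<1$ for $n\ge3$. Almost surely, $f\in H^s(S)$, $\limsup_{R\to\infty}R^{-1}\int_{B_R}u^2<\infty$, and the following hold.*

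*(a) If $f$ has no zero, then, apart from finitely many compact components, the components of $Z$ are smooth nested spheres $\{r=\rho_k(\theta)\}$, $k\ge k_0$, with $\rho_k=k\pi+O(1)$ uniformly on $S$.*

*(b) If $f$ has a zero, then $Z$ consists of finitely many compact components and exactly one unbounded component.*

*Consequently:*

- *with probability $p_n$, both $N_u(R)/R$ and $N_u(R;[S])/R$ tend to $1/\pi$;*
- *with probability $1-p_n$, both $N_u(R)$ and $N_u(R;[S])$ have finite limits;*
- *almost surely, $N_u(R;[\Sigma])$ has a finite limit for every $\Sigma$ not diffeomorphic to $S$.*

### Previous results

When all $\sigma_l=1$, the number of components grows like $R^n$ (Nazarov and Sodin [NS]), and so does the number of each possible topological type (Sarnak and Wigman [SW], Canzani and Sarnak [CS]).

For $s>(n+5)/2$, the theorem above is due to Enciso, Peralta-Salas and Romaniega [EPR, Theorem 1.3; see also Theorem 3.1]. Theirs is the only proof I know of, and their sequel [EPR2] quotes the planar case with the same threshold.

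### What is new

We keep the geometric picture of [EPR]. The far field of $u$ is governed by $f$. The nodal set looks like a stack of sheets where $f\neq0$, and like a helicoid near a regular zero of $f$. We replace each of the technical steps used there to justify this picture.

| Step | In [EPR] | Here |
|---|---|---|
| Far field | Krasikov's uniform Bessel expansion, addition formulas, three error estimates | One monotone energy and dominated convergence |
| Nodal set | Thom's isotopy theorem, including a version for noncompact sets | The intermediate value theorem and the connectedness of $S$ |
| Zeros of $f$ | Covariances of $(f,df)$ via Legendre polynomials, Bulinskaya's lemma, a support argument in $H^s$ | Fix the modes $l\ge3$ and vary a quadratic polynomial |

The main saving is in the second row. We never construct a diffeomorphism between $Z$ and a model. In case (b) we show instead that the directions in which the other components escape to infinity form an open and closed proper subset of $S$.

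Sections 2–4 contain the whole proof. Section 5 is a supplement showing that $s>2$ suffices in every dimension.

Two of the devices are classical. The monotone energy is of Sonine–Pólya type. The dimension count is the easy case of parametric transversality; see [LS] for such arguments for Gaussian fields.

### Standard facts used

Besides calculus and elementary topology, we use three facts.

1. **Bessel functions** [DLMF, 10.6.1, 10.7.8, 10.13.1, 10.14.1]. The function $y=\sqrt r\,J_\nu(r)$ solves $y''+qy=0$ with $q=1-(\nu^2-\frac14)r^{-2}$. One has $2J_\nu'=J_{\nu-1}-J_{\nu+1}$, and $|J_\nu(r)|\le1$ for $\nu,r\ge0$. For *fixed* $\nu$, $\sqrt{\pi r/2}\,J_\nu(r)=\cos(r-\nu\pi/2-\pi/4)+o(1)$ as $r\to\infty$.
2. **Sobolev embedding.** $H^\gamma(S)\subset C^j(S)$ continuously if $\gamma>j+(n-1)/2$.
3. **Analytic sets** [BM, Corollary 2.7]. Only finitely many components of the zero set of a real analytic function on $\mathbb R^n$ meet a given ball. This is used in [EPR] for the same purpose as here.

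## 2. The far field

With $\|f\|_{H^s}^2=\sum_l(1+l)^{2s}\|h_l\|_{L^2}^2$, condition (2) gives

$$\mathbb E\|f\|_{H^s}^2=\sum_l(1+l)^{2s}d_l\sigma_l^2<\infty .$$

So $f\in H^s$ almost surely. Choose $\gamma$ with $(n+1)/2<\gamma<s-1$. Fact 2 gives $H^s\subset C^2$ and $\|h_l\|_{C^1}\le C(1+l)^\gamma\|h_l\|_{L^2}$. Since $\sum_l(1+l)^{1+2\gamma-2s}<\infty$, Cauchy–Schwarz shows that almost surely

$$f\in C^2(S)\qquad\text{and}\qquad\sum_l(1+l)^{1/2}\|h_l\|_{C^1}<\infty.\tag{3}$$

Until Section 4 we fix a realization satisfying (3). Put $r_0=(n-1)\pi/4$ and

$$y_l(r)=\sqrt{\pi r/2}\;J_{l+n/2-1}(r),\qquad v(r,\theta)=\sum_l y_l(r)h_l(\theta).$$

By (1), $v$ is a positive constant times $r^{(n-1)/2}u$. So $v$ and $u$ have the same zeros for $r>0$.

**Lemma 1.** *We have*

$$v(r,\theta)=\operatorname{Re}\big(e^{-i(r-r_0)}f(\theta)\big)+\eta(r,\theta),$$

*where $\eta$, $\partial_r\eta$ and $\nabla_\theta\eta$ tend to $0$ uniformly on $S$ as $r\to\infty$. Here $\nabla_\theta$ is the gradient on the unit sphere.*

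*Proof.* The error is

$$\eta=\sum_l\big[y_l(r)-\cos(r-r_0-l\pi/2)\big]\,h_l(\theta).$$

By Fact 1, each bracket tends to $0$, and by the formula for $J_\nu'$ so does its derivative. By (3) and dominated convergence, it suffices to prove that

$$|y_l(r)|+|y_l'(r)|\le C(1+l)^{1/2}\qquad(r\ge1,\ l\ge0).\tag{4}$$

This bound also justifies termwise differentiation.

For $l=0$, (4) follows from the limits just stated. Let $l\ge1$, so that $\nu=l+n/2-1\ge1$. For $1\le r\le2\nu$, (4) follows from $|J_\nu|\le1$ and $|J_\nu'|\le1$. For $r\ge2\nu$ we have $q\ge3/4$. The energy $(y_l')^2+qy_l^2$ has derivative $q'y_l^2\ge0$ and tends to $1$ at infinity. Hence $(y_l')^2+\frac34y_l^2\le1$ for $r\ge2\nu$. ∎

In particular $v$ is bounded for $r\ge1$, which gives $\int_{B_R}u^2=O(R)$.

## 3. The nodal set

A zero $\theta$ of $f$ is *regular* if the real-linear map $df(\theta):T_\theta S\to\mathbb C$ is onto. In this section we prove (a) and (b) assuming that all zeros of $f$ are regular.

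We use the following form of the intermediate value theorem twice.

> **(IVT)** Let $G(t,b)$ be continuous on $I\times B$, where $I$ is a compact interval and $B$ is a metric space. Suppose each $G(\cdot,b)$ is strictly monotone and has opposite signs at the ends of $I$. Then $\{G=0\}$ is the graph of a continuous function $t=t(b)$.

The function is continuous because its graph is closed and $I$ is compact.

**Lemma 2 (sheets).** *Let $K\subset S$ be a compact set on which $f=|f|e^{i\Theta}\ne0$, with $\Theta$ continuous. Apart from a bounded set, the zeros $r\theta$ of $u$ with $\theta\in K$ form continuous graphs $r=\rho_k(\theta)$ over $K$, $k\ge k_0$. They satisfy $\rho_k=k\pi+O(1)$ uniformly and $\rho_{k+1}-\rho_k>2\pi/3$, and $\partial_rv\neq0$ on them.*

*Proof.* Replace $r$ by the variable $t=r-r_0-\Theta(\theta)+\pi/2$. Then

$$v=|f|\sin t+\eta,\qquad \partial_tv=|f|\cos t+\partial_r\eta .$$

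For large $t$, Lemma 1 gives $|\eta|,|\partial_r\eta|<|f|/2$ on $K$. So every zero with large $t$ satisfies $|t-k\pi|<\pi/6$ for some integer $k$. For large $k$, the function $v$ has opposite signs at $t=k\pi\pm\pi/6$, and $\partial_tv\ne0$ in between. Apply (IVT). ∎

**Lemma 3 (helicoid).** *For each regular zero $\theta_0$ of $f$ there are an open neighbourhood $U$ of $\theta_0$, a radius $R$, and an unbounded connected set $\mathcal H\subset Z$ that contains every zero $r\theta$ with $\theta\in U$ and $r\ge R$.*

*Proof.* By the inverse function theorem, $S$ has $C^1$ coordinates $(z,w)\in\mathbb C\times\mathbb R^{n-3}$, centred at $\theta_0$, in which $f=z$. Let these coordinates rotate with $r$, by writing

$$z=e^{i(r-r_0)}(t+i\tau),\qquad t,\tau\in\mathbb R .$$

Fix a small $\delta>0$. By Lemma 1, as $r\to\infty$,

$$v=t+o(1),\qquad \partial_tv=1+o(1),$$

uniformly on the box $|t|,|\tau|,|w|\le\delta$. By (IVT), for large $R$ the zeros in this box with $r\ge R$ form a continuous graph $t=t(\tau,w,r)$ over the connected set $\{|\tau|\le\delta,\ |w|\le\delta,\ r\ge R\}$. Let $\mathcal H$ be the image of this graph in $\mathbb R^n$. Take $U=\{|z|<\delta,\ |w|<\delta\}$, which lies in the box for every $r$. ∎

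**Proof of (a).** If $f$ has no zero, it has a continuous argument on $S$. For $n\ge3$ this holds because $S$ is simply connected. For $n=2$, the identity $f(-\theta)=\overline{f(\theta)}$ shows that the winding number of $f$ equals its own negative, so it is zero.

Apply Lemma 2 with $K=S$. The graphs are smooth by the implicit function theorem. Each is compact, connected and relatively open in $Z$, so it is a component. The rest of $Z$ is bounded, and has finitely many components by Fact 3. ∎

**Proof of (b).** Fix a zero $\theta_0$ of $f$. Let $\Gamma$ be the unbounded component of $Z$ that contains the set $\mathcal H$ of Lemma 3, and put $Z'=Z\setminus\Gamma$. By Fact 3, it suffices to show that $Z'$ is bounded. Equivalently, we must show that the closed set

$$D=\{\theta\in S:\ x_j/|x_j|\to\theta\ \text{ for some }x_j\in Z'\text{ with }|x_j|\to\infty\}$$

is empty. By construction $\theta_0\notin D$. Since $S$ is connected, it is enough to prove that $D$ is open.

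Let $\theta\in D$. Note that a connected subset of $Z$ that meets $Z'$ lies in $Z'$.

*Suppose $f(\theta)\ne0$.* Apply Lemma 2 to a small closed cap $K$ centred at $\theta$. Infinitely many of the graphs over $K$ meet $Z'$, and hence lie in $Z'$. So $K\subset D$.

*Suppose $f(\theta)=0$.* Apply Lemma 3 at $\theta$. The connected set it provides meets $Z'$, and hence lies in $Z'$. Thus all sufficiently distant zeros with direction in $U$ belong to $Z'$. If $\theta'\in U$ and $f(\theta')\ne0$, then the ray through $\theta'$ contains arbitrarily distant zeros by Lemma 2, so $\theta'\in D$. Such points $\theta'$ are dense in $U$ and $D$ is closed, so $U\subset D$. ∎

## 4. The zeros of $f$

The next lemma completes the proof of the theorem.

**Lemma 4.** *Almost surely all zeros of $f$ are regular. Moreover $p_2=1$, and $0<p_n<1$ for $n\ge3$.*

*Proof.* Write $f=P+g$, where $P=h_0+ih_1-h_2$. Then $P$ is independent of $g$ and has an everywhere positive density on the finite-dimensional real vector space

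$$V=\{\xi\mapsto \xi\cdot A\xi+i\,b\cdot\xi\ :\ A\text{ real symmetric},\ b\in\mathbb R^n\}.$$

By Fubini's theorem and (3), we may fix $g\in C^2(S)$ and let only $P$ vary.

*Regularity.* For each $\xi\in S$, the value $P(\xi)$ and the differential $dP(\xi)$ can be prescribed arbitrarily with $P\in V$. Since $V$ is rotation invariant, it suffices to check this at $e_n=(0,\dots,0,1)$. There one uses $\xi_n^2$ and $i\xi_n$ for the value, and $\xi_j\xi_n$ and $i\xi_j$, $j<n$, for the differential.

If $\xi$ is a non-regular zero of $P+g$, then for some $\alpha\in\mathbb R$,

$$(P+g)(\xi)=0,\qquad \operatorname{Re}\big(e^{i\alpha}\,d(P+g)(\xi)\big)=0 .$$

In local coordinates these are $n+1$ real $C^1$ equations for $(\xi,\alpha,P)\in S\times\mathbb R\times V$. By the previous paragraph, their derivative with respect to $P$ has rank $n+1$. The solutions therefore form a $C^1$ manifold of dimension

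$$(n-1)+1+\dim V-(n+1)=\dim V-1 .$$

Its projection to $V$ has Lebesgue measure zero. So almost surely every zero is regular. When $n=2$ no zero can be regular, because $\dim S=1$. Hence $p_2=1$.

*Both cases occur for $n\ge3$.* Suppose $P_0\in V$ has one of the two properties "has no zero" and "has a regular zero". Then $\varepsilon g+P$ has the same property for all $(\varepsilon,P)$ near $(0,P_0)$. This follows from compactness for the first property, and from the implicit function theorem for the second. Dividing by a small $\varepsilon>0$, we see that $g+P$ has the property for all $P$ in a nonempty open subset of $V$, and hence with positive probability.

The polynomial $P_0=|\xi|^2=1$ has no zero, so $p_n>0$. The polynomial $P_0=\xi_1\xi_n+i\xi_2$ has a regular zero at $e_n$, so $p_n<1$. ∎

## 5. Supplement: a threshold independent of the dimension

**Proposition.** *The theorem remains true if (2) holds for some $s>2$.*

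*Proof.* The lower bound on $s$ was used only to obtain (3). Fix $0<\varepsilon<s-2$ and a finite $p\ge2$ with $p\varepsilon>n-1$. The $L^p$ Sobolev embedding [T, Chapter 13, §6] states that

$$\|\phi\|_{C^j}\le C\,\|(1-\Delta_S)^{(j+\varepsilon)/2}\phi\|_{L^p}.$$

Apply it to $f_L=\sum_{l\in L}i^lh_l$, where $L$ is a finite set. Recall that $\sum_mY_{lm}^2=d_l/|S|$. So at each point, the real and imaginary parts of $(1-\Delta_S)^{(j+\varepsilon)/2}f_L$ are centred Gaussians of variance at most $C\sum_{l\in L}(1+l)^{2j+2\varepsilon}d_l\sigma_l^2$. Integrating their $p$-th moments over $S$ gives

$$\mathbb E\|f_L\|_{C^j}\le C\Big(\sum_{l\in L}(1+l)^{2j+2\varepsilon}d_l\sigma_l^2\Big)^{1/2},$$

with $C$ independent of $L$.

For $j=2$, this shows that the partial sums of $f$ are Cauchy in the norm $\mathbb E\|\cdot\|_{C^2}$. Hence $f\in C^2$ almost surely. For $j=1$ and $L=\{l\}$, it gives

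$$\mathbb E\sum_l(1+l)^{1/2}\|h_l\|_{C^1}\le C\sum_l(1+l)^{3/2+\varepsilon}\sqrt{d_l}\,\sigma_l .$$

The right side is finite by Cauchy–Schwarz and (2), since $3+2\varepsilon-2s<-1$. Thus (3) holds almost surely. ∎
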